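\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The lifting problem for Brauer classes on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

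\begin{document}

\begin{abstract}
By a theorem of Mumford and Norman--Oort, abelian varieties in characteristic
$p$ can be lifted to characteristic $0$. We determine the Newton polygons for
which this remains true when a Brauer class has to be lifted as well: they are
the polygons whose $g$ smallest slopes add up to at most $3/2$, where $g$ is the
dimension. In particular, for every prime $p$, all twisted abelian varieties of
dimension $g$ lift if and only if $g\leq 3$. For principally polarized abelian
varieties the bound is $g\leq 4$. As a consequence, we find Brauer--Severi
schemes over abelian varieties which have no projective lift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a
\emph{twisted abelian variety} over $k$ we mean an abelian variety $A$ together
with a class $\alpha\in\Br(A)$. We say that $(A,\alpha)$ \emph{lifts to
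characteristic $0$} if there are a DVR $R$ of characteristic $0$ whose residue
field $k'$ contains $k$, an abelian scheme $\wt A$ over $R$, and a class
$\wt\alpha\in\Br(\wt A)$, such that the special fiber of $(\wt A,\wt\alpha)$ is
isomorphic to $(A,\alpha)\otimes_kk'$.

We show that the existence of lifts is governed by one integer. Let
$\nu_1\leq\dots\leq\nu_{2g}$ be the Newton slopes of $A$, where $g=\dim A$, and put
\[
  t(A)=\sum_{i=1}^{2g}\min(\nu_i,1-\nu_i)=2(\nu_1+\dots+\nu_g).
\]
As this depends only on the Newton polygon $\xi$ of $A$, we also write $t(\xi)$.
If $A$ has $p$-rank $f$ then $t(A)\leq g-f$, and if $A$ is supersingular then
$t(A)=g$.

\begin{theorem}\label{thm:lift}
Let $(A,\alpha)$ be a twisted abelian variety over $k$ with $t(A)\leq 3$, and let
$\lambda$ be any polarization of $A$. Then there are a DVR $R$ which is finite
and flat over $W(k)$, a polarized abelian scheme $(\wt A,\wt\lambda)$ over $R$
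with special fiber $(A,\lambda)$, and a class $\wt\alpha\in\Br(\wt A)$ which
restricts to $\alpha$ and has the same order as $\alpha$.
\end{theorem}

The conclusion fails for every other Newton polygon, even if we forget the
polarization and allow $\wt\alpha$ to have any order.

\begin{theorem}\label{thm:nolift}
Let $\xi$ be the Newton polygon of an abelian variety of dimension $g$, with
$t(\xi)\geq 4$. If $k$ has transcendence degree at least $g^2$ over
$\mathbf{F}_p$, then there is a twisted abelian variety over $k$ with Newton
polygon $\xi$ which does not lift to characteristic $0$.
\end{theorem}

\begin{corollary}\label{cor:thresholds}
Fix a prime $p$, and consider twisted abelian varieties $(A,\alpha)$ over all
algebraically closed fields of characteristic $p$.
\begin{enumerate}
\item All those of dimension $g$ lift if and only if $g\leq 3$.
\item All those of dimension $g$ and $p$-rank $f$ lift if and only if $g-f\leq 3$.
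\item All those of dimension $g$ for which $A$ has a principal polarization lift
if and only if $g\leq 4$. In this range the polarization can be lifted too.
\end{enumerate}
\end{corollary}

We also deduce that the Brauer--Severi schemes attached to the classes in Theorem
\ref{thm:nolift} have no projective lift (Corollary \ref{cor:BS}). Our
counterexamples use transcendental parameters, and we do not decide whether any
exist over $\overline{\mathbf{F}}_p$.

For $\alpha=0$, lifts exist for all $(A,\lambda)$ by Mumford \cite{Mum69} and
Norman--Oort \cite{NO80}. Classes of order prime to $p$ extend over any such lift
by proper base change, so the problem concerns classes of $p$-power order. For K3
surfaces, Deligne's lifting theorem \cite{Del81} was extended to all Brauer
classes by Bragg \cite{Bra19}. Li and Zou \cite[\S2]{LZ21} point out that the
argument of \cite{Bra19} does not apply directly to abelian surfaces. Passing to
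the Kummer surface, they lift twisted abelian surfaces of finite height in odd
characteristic, together with the whole N\'eron--Severi group. This is the closest
earlier result in the literature. Theorem \ref{thm:lift} includes supersingular
surfaces, the prime $2$, and non-ordinary abelian varieties of every dimension,
while Theorem \ref{thm:nolift} shows that the unrestricted analogue of the K3
theorem is false.

Both theorems come from comparing two dimensions. The Brauer group of $A$ has a
continuous part, of dimension
\begin{equation}\label{eq:delta}
  \delta(A)=\binom g2-\sum_{i<j}(1-\nu_i-\nu_j)^+,\qquad x^+=\max(x,0);
\end{equation}
see \cite{Yan24,GSY25} for this group, whose dimension is known from work of Crew
and Ekedahl. A Newton stratum of dimension $s$ therefore carries a family of
twisted abelian varieties of dimension $s+\delta$. In characteristic $0$ there
are only $g(g+1)/2$ moduli. We will see that $s+\delta$ can exceed this number
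precisely when $t\geq 4$, and that in this case a generic member of the family
does not lift.

When no stratum is too large, we want to conclude that the moduli space is flat
over $W(k)$. This follows once it is known to be defined by few enough equations.
Counting equations in this way is the method of \cite{NO80,Del81}, and it is
applied to Brauer classes on K3 surfaces in \cite[\S\S5, 7]{Bra19}. To obtain the
count for abelian varieties, we represent a Brauer class of $p$-power order $q$
by a $2$-cocycle on the finite group scheme $A[q]$. Cocycles are parametrized by
a scheme of finite type, so nothing has to be algebraized. Their evident
obstruction space has dimension $\binom{g+2}{3}$, which is far too large. The
main step is to replace it by a space of dimension $\binom g2$ (Proposition
\ref{prop:obstruction}).

\medskip
\noindent\textbf{Summary:} Section \ref{sec:cocycles} relates Brauer classes to
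cocycles, and \S\ref{sec:deformations} studies deformations of cocycles. In
\S\ref{sec:formal} we compute the dimension of the scheme of cocycles over a
field. Theorem \ref{thm:lift} is proved in \S\ref{sec:moduli}, and Theorem
\ref{thm:nolift} and the corollaries in \S\ref{sec:nolift}.

\medskip
\noindent\textbf{Conventions:} The field $k$ is algebraically closed of
characteristic $p>0$, and $W=W(k)$. The letter $q$ denotes a power of $p$ with
$q>1$, and $h=\binom g2$. We write $\Br(X)$ for the torsion subgroup of
$\HH^2(X,\Gm)$. The dimension of a formal group is the Krull dimension of its
ring of functions. Transcendence degrees are over $\mathbf{F}_p$ unless we say
otherwise.

\section{Brauer classes and cocycles}\label{sec:cocycles}

The link between Brauer classes on an abelian variety and central extensions of
its finite subgroup schemes is classical; see for instance \cite{Bri13}. Here we
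set it up in the form that we need.

\subsection{The scheme of cocycles}
Let $G$ be a finite locally free commutative group scheme of order $N+1$ over a
scheme $S$. A function $G^i\to\Gm$ is \emph{normalized} if it equals $1$ whenever
one of its arguments is $0$. We use the following commutative group schemes,
which are affine and of finite presentation over $S$.
\begin{itemize}
\item $C(G)$ parametrizes normalized functions $G\to\Gm$. It is open in a vector
bundle of rank $N$, and so is smooth.
\item $Z(G)$ parametrizes normalized functions $c\colon G\times G\to\Gm$ with
\[
  c(x,y)\,c(x+y,z)=c(x,y+z)\,c(y,z).
\]
We call these \emph{cocycles}.
\item $Z^s(G)\subset Z(G)$ parametrizes symmetric cocycles.
\item $P(G)\subset Z(G)$ parametrizes bilinear pairings $G\times G\to\Gm$.
\end{itemize}
A cocycle $c$ defines a central extension of $G$ by $\Gm$, whose commutator
pairing is $e_c(x,y)=c(x,y)/c(y,x)$. The map $c\mapsto e_c$ is a homomorphism
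$Z(G)\to P(G)$ with kernel $Z^s(G)$. In particular, if $n$ kills $G$ then $c^n$
is symmetric for every cocycle $c$.

\begin{lemma}\label{lem:symmetric}
The coboundary map $C(G)\to Z^s(G)$ is finite and faithfully flat, and $Z^s(G)$
is smooth over $S$ of relative dimension $N$.
\end{lemma}
\begin{proof}
The kernel of the coboundary map is the Cartier dual $G^D$. A commutative
extension of $G$ by $\Gm$ splits fppf locally \cite[VIII, 3.3.1]{SGA7}, so the
map is a $G^D$-torsor. Smoothness descends along it.
\end{proof}

\subsection{The Brauer class of a cocycle}
Let $R$ be a local ring, and let $\pi\colon B\to A$ be an isogeny of abelian
schemes over $R$ with kernel $G$. We consider the spectral sequence from
\v{C}ech cohomology to fppf cohomology for the cover $\pi$ and the sheaf $\Gm$.
The fiber powers of $B$ over $A$ are the schemes $G^i\times B$, and
\[
  \Gm(G^i\times B)=\Gm(G^i),\qquad \Pic(G^i\times B)=\Pic_{B/R}(G^i).
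\]
Thus $E_2^{2,0}$ is the group of cocycles modulo coboundaries. There is an exact
sequence
\begin{equation}\label{eq:cech}
  E_2^{0,1}\to E_2^{2,0}\to
  \ker\bigl(\pi^*\colon\HH^2(A,\Gm)\to\HH^2(B,\Gm)\bigr)\to E_2^{1,1},
\end{equation}
which is compatible with base change and with refinement of the cover. We denote
the image of $c\in Z(G)(R)$ in $\HH^2(A,\Gm)$ by $\cl c$. When $G=A[n]$, the cover
is understood to be $[n]\colon A\to A$. If $n$ divides $m$, then pulling back a
cocycle along $[m/n]\colon A[m]\to A[n]$ does not change $\cl c$. This pullback
identifies $P(A[n])$ with the $n$-torsion subgroup scheme of $P(A[m])$.

\begin{lemma}\label{lem:refine}
Let $R$ be a field or a DVR, and let $\alpha\in\HH^2(A,\Gm)$ satisfy
$\pi^*\alpha=0$. There is a homomorphism $\varphi\colon G\to B^\vee$ with the
following property. If $\rho\colon B'\to B$ is an isogeny and
$\rho^\vee\circ\varphi=0$, then $\alpha=\cl c$ for a cocycle $c$ on
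$\ker(\pi\circ\rho)$.
\end{lemma}
\begin{proof}
The image of $\alpha$ in $E_2^{1,1}$ is represented by a crossed homomorphism
$\varphi\colon G\to\Pic_{B/R}$, where $G$ acts by translations. On a geometric
fiber, $\varphi$ induces a homomorphism from a finite group to the N\'eron--Severi
group, which is torsion free. Hence $\varphi$ factors through the open subgroup
scheme $B^\vee$. Translations act trivially on $B^\vee$, so $\varphi$ is a
homomorphism. Refining $\pi$ to $\pi\circ\rho$ replaces $\varphi$ by
$\rho^\vee\circ\varphi\circ\rho$, and the claim follows from \eqref{eq:cech}.
\end{proof}

\begin{proposition}\label{prop:represent}\
\begin{enumerate}
\item Let $A$ be an abelian variety over $k$. Every $\alpha\in\Br(A)[q]$ has the
form $\cl c$ with $c\in Z(A[q])(k)$.
\item Let $A$ be an abelian scheme over a complete DVR $R$ of characteristic $0$,
and let $\alpha\in\Br(A)[n]$. After a finite extension of $R$, we have
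$\alpha=\cl c$ with $c\in Z(A[n^2])(R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $B=A^{(1/q)}$. Let $\pi\colon B\to A$ be the relative $q$-power Frobenius
and $\rho\colon A\to B$ the corresponding Verschiebung, so that
$\pi\circ\rho=[q]$. The absolute Frobenius acts on $\HH^2(A,\Gm)$ as
multiplication by $p$, so $\pi^*\alpha=0$. The dual $\rho^\vee$ is the relative
$q$-power Frobenius of $B^\vee$. By functoriality of Frobenius, it kills every
homomorphism $\ker\pi\to B^\vee$. Now apply Lemma \ref{lem:refine}.

(2) On the geometric generic fiber, $\alpha$ comes from $\HH^2(-,\mu_n)$, where
$[n]^*$ acts as $n^2=0$. After a finite extension, $[n]^*\alpha$ therefore
vanishes on the generic fiber. As $A$ is regular, $[n]^*\alpha=0$. Apply Lemma
\ref{lem:refine} with $\pi=\rho=[n]$.
\end{proof}

A Brauer class determines the commutator pairing up to a finite ambiguity.

\begin{lemma}\label{lem:ambiguity}
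For an abelian variety $A$ over $k$ and $n\geq 1$, the group
\[
  E_n(A)=\{e_c : c\in Z(A[n])(k),\ \cl c=0\}\subset P(A[n])(k)
\]
is finite.
\end{lemma}
\begin{proof}
By \eqref{eq:cech}, it is a quotient of $E_2^{0,1}$, which is a subgroup of
$\Pic(A)$ containing $\Pic^0(A)$. So $E_2^{0,1}$ is an extension of a finitely
generated group by a divisible group. As $E_n(A)$ is killed by $n$, it is finite.
\end{proof}

\section{Deformations of cocycles}\label{sec:deformations}

\subsection{The cohomology of $A[q]$}
Let $A$ be an abelian variety of dimension $g$ over $k$. Put $G=A[q]$ and
$N=q^{2g}-1$. Let $\HH^*(G,k)$ be the cohomology of the trivial representation,
computed by normalized cochains $G^i\to\Ga$. We write $Z^2(G,k)$ for the space of
normalized $2$-cocycles, and we set
\[
  V=\HH^1(G,k)=\Hom(G,\Ga).
\]
The tangent spaces of $Z(G)$ and $P(G)$ at the identity are $Z^2(G,k)$ and
$V\otimes V$. Let $T\subset V\otimes V$ be the image of the differential of
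$c\mapsto e_c$. It consists of the functions $\beta(x,y)-\beta(y,x)$ with
$\beta\in Z^2(G,k)$. Finally, let $m\colon G\times G\to G$ be the addition. A
class $o\in\HH^*(G,k)$ is \emph{primitive} if
$m^*o=\mathrm{pr}_1^*o+\mathrm{pr}_2^*o$.

\begin{lemma}\label{lem:cohomology}\
\begin{enumerate}
\item We have $\dim V=g$, $\dim Z^2(G,k)=N+h$, and $\dim T=h$.
\item Every primitive class in $\HH^3(G,k)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Representations of $G$ are modules over the coordinate ring of $G^D=A^\vee[q]$.
The local ring of $G^D$ at the origin has the form
$D=k[x_1,\dots,x_g]/(x_1^{q_1},\dots,x_g^{q_g})$, where the $q_i>1$ are powers of
$p$. By the K\"unneth formula, the algebra $\HH^*(G,k)=\Ext^*_D(k,k)$ is
generated in degrees $1$ and $2$ and has Poincar\'e series $(1-z)^{-g}$. So
$\dim V=g$ and $\dim\HH^2(G,k)=g+h$. The coboundaries in $Z^2(G,k)$ form a space
of dimension $N-g$, and the symmetric cocycles form a space of dimension $N$ by
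Lemma \ref{lem:symmetric}. This gives (1).

The map $m^*$ makes $\HH^*(G,k)$ a connected graded commutative Hopf algebra. In
such an algebra, a decomposable primitive element lies in the subalgebra
generated by the $p$th powers \cite[Proposition 4.21]{MM65}. Every class of
degree $3$ is decomposable. A $p$th power can have degree $3$ only if $p=3$, and
then it is the cube of a class of degree $1$, which is zero. This gives (2).
\end{proof}

For a symmetric cocycle $b\in Z^2(G,k)$, put
\[
  \tau(b)(x)=\sum_{i=0}^{q-1}b(ix,x).
\]

\begin{lemma}\label{lem:tau}
A symmetric cocycle $b\in Z^2(G,k)$ is a coboundary if and only if $\tau(b)=0$.
\end{lemma}
\begin{proof}
In the commutative extension of $G$ by $\Ga$ defined by $b$, multiplication by
$q$ induces a homomorphism $G\to\Ga$, and this homomorphism is $\tau(b)$. So
$\tau$ is a linear map to $V$ from the space of symmetric cocycles modulo
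coboundaries. The latter has dimension $N-(N-g)=g$, and it suffices to show that
$\tau$ is surjective. Given $v\in V$, push out the extension
$0\to A[q]\to A[q^2]\to A[q]\to 0$ along $v$. As $G$ is affine, the result is
defined by a symmetric cocycle $b$, and $\tau(b)=v$.
\end{proof}

\subsection{Obstruction classes}
Let $R'\to R$ be a surjection of artinian local rings with residue field $k$,
whose kernel $I$ is killed by the maximal ideal of $R'$. Let $A'$ be an abelian
scheme over $R'$ with special fiber $A$, and put $G'=A'[q]$. We abbreviate
$Z(G')$, $Z^s(G')$ and $P(G')$ to $Z$, $Z^s$ and $P$. The functions
$G'^{\,i}\to\Gm$ which are trivial modulo $I$ are the functions $1+u$ with
$u\in\OO(G^i)\otimes_kI$. They form a group killed by $p$. Any normalized
function over $R$ can be lifted to a normalized function over $R'$, and the $q$th
power of the lift does not depend on the choice. This last observation is
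Drinfeld's, from his proof of the Serre--Tate theorem \cite[\S1]{Kat81}.

The next lemma is close to the deformation theory of truncated Barsotti--Tate
groups in \cite{Ill85}. We give a direct proof.

\begin{lemma}\label{lem:pairing}
Let $e\in P(R)$, and let $\wt e$ be a normalized function over $R'$ lifting $e$.
If $\wt e^{\,q}=1$, then $e$ lifts to $P(R')$.
\end{lemma}
\begin{proof}
Write
\[
  \frac{\wt e(x+x',y)}{\wt e(x,y)\,\wt e(x',y)}=1+b(x,x';y).
\]
In the variables $(x,x')$, the function $b$ is a symmetric cocycle with
coefficients in the vector space $\OO(G)\otimes I$. A telescoping product gives
$1+\tau(b)=\wt e^{\,-q}=1$. By Lemma \ref{lem:tau}, $b$ is a coboundary. We may
therefore choose the lift $\wt e$ to be multiplicative in $x$. Dividing by
$\wt e(x,0)$, we keep it normalized.

Now write
\[
  \frac{\wt e(x,y+y')}{\wt e(x,y)\,\wt e(x,y')}=1+b'(x;y,y').
\]
The function $b'$ is additive in $x$, so it is a symmetric cocycle in $(y,y')$
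with coefficients in $V\otimes I$. As before $\tau(b')=0$. Hence $b'$ is the
coboundary of a cochain with coefficients in $V\otimes I$. Correcting $\wt e$ by
this cochain makes it multiplicative in $y$ and leaves it multiplicative in $x$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
For each $c\in Z(R)$ there is a class $\omega(c)\in T\otimes_kI$, functorial in
the extension $R'\to R$, which vanishes if and only if $c$ lifts to $Z(R')$.
\end{proposition}
\begin{proof}
Choose a normalized function $\wt c$ over $R'$ lifting $c$, and put
$\wt e(x,y)=\wt c(x,y)/\wt c(y,x)$. The coboundary of $\wt c$ is trivial modulo
$I$. So $\wt c^{\,q}$ is a cocycle, and it is independent of the choice of
$\wt c$. Its commutator pairing $\wt e^{\,q}$ reduces to $e_c^q=1$. We define
$\omega(c)\in V\otimes V\otimes I$ by
\[
  \wt e^{\,q}=1+\omega(c).
\]
This is functorial. By Lemma \ref{lem:symmetric}, $c^q\in Z^s(R)$ lifts to some
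$c_1\in Z^s(R')$. Then $\wt c^{\,q}/c_1=1+\beta$ with
$\beta\in Z^2(G,k)\otimes I$, and $\omega(c)(x,y)=\beta(x,y)-\beta(y,x)$. Thus
$\omega(c)\in T\otimes I$.

If $c$ lifts, we may take $\wt c$ to be a cocycle. Then $\wt e$ is bilinear, and
$\omega(c)=0$. Conversely, suppose that $\omega(c)=0$. By Lemma
\ref{lem:pairing}, $e_c$ lifts to $P(R')$. The coboundary of $\wt c$ defines a
class $o(c)\in\HH^3(G,k)\otimes I$, which vanishes if and only if $c$ lifts. The
formation of $o(c)$ is additive in $c$, commutes with pullback along
homomorphisms, and kills coboundaries. By Lemma \ref{lem:cohomology}(2), it
suffices to show that $o(c)$ is primitive.

Let $s$ be the tautological section of the central extension defined by $c$, so
that $s(x)s(y)=c(x,y)s(x+y)$. Put $\sigma(x,y)=s(x)s(y)$. Then
\[
  \sigma(x,y)\,\sigma(x',y')=e_c(y,x')\,c(x,x')\,c(y,y')\,\sigma(x+x',y+y').
\]
It follows that, up to a coboundary, the cocycle
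$m^*c/(\mathrm{pr}_1^*c\cdot\mathrm{pr}_2^*c)$ equals the bilinear cocycle
$((x,y),(x',y'))\mapsto e_c(y,x')$. The latter lifts to $R'$, because $e_c$ does.
Hence $m^*o(c)-\mathrm{pr}_1^*o(c)-\mathrm{pr}_2^*o(c)=0$.
\end{proof}

The usual argument, as in \cite[\S5]{Bra19}, turns this into a bound on the
number of equations.

\begin{corollary}\label{cor:equations}
Let $\Lambda$ be a complete noetherian local ring with residue field $k$, and let
$\mathcal A$ be an abelian scheme of dimension $g$ over $\Lambda$. The completed
local ring of $Z(\mathcal A[q])$ at a $k$-point of the special fiber has the form
\[
  \Lambda[[x_1,\dots,x_{N+h}]]/(f_1,\dots,f_h).
\]
\end{corollary}
\begin{proof}
The special fiber is a group scheme, so all its tangent spaces have dimension
$N+h$. We may therefore write the completed local ring as $S/J$, where
$S=\Lambda[[x_1,\dots,x_{N+h}]]$ has maximal ideal $\mathfrak n$ and
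$J\subset\mathfrak n^2+\mathfrak m_\Lambda S$. By the Artin--Rees lemma, for
large $i$ the surjection
\[
  R'=S/(\mathfrak nJ+\mathfrak n^i)\to R=S/(J+\mathfrak n^i)
\]
has kernel $J/\mathfrak nJ$. The obstruction class of the tautological cocycle
over $R$ has $h$ coordinates with respect to a basis of $T$. Let
$f_1,\dots,f_h\in J$ represent them, and put $R''=R'/(f_1,\dots,f_h)$. The
cocycle lifts to $R''$. This gives a $\Lambda$-algebra map $S/J\to R''$ with
$x_j\mapsto x_j+\varepsilon_j$, where $\varepsilon_j\in\ker(R''\to R)$. The
partial derivatives of any $f\in J$ lie in $\mathfrak n$, so
$f(x)=f(x+\varepsilon)=0$ in $R''$. Thus $f_1,\dots,f_h$ span $J/\mathfrak nJ$,
and they generate $J$ by Nakayama's lemma.
\end{proof}

\section{Cocycles and the formal Brauer group}\label{sec:formal}

Let $A$ be an abelian variety of dimension $g$ over $k$. Its formal Brauer group
is the functor
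\[
  \Phi(R)=\ker\bigl(\HH^2(A_R,\Gm)\to\HH^2(A,\Gm)\bigr)
\]
on artinian local $k$-algebras with residue field $k$. As the Picard scheme of
$A$ is smooth, $\Phi$ is prorepresentable, with tangent space
$\HH^2(A,\OO_A)$ \cite[II, \S\S2, 4]{AM77}. Let $\wh Z_q$ and $\wh P_q$ be the
completions of $Z(A[q])$ and $P(A[q])$ at the identity. The map $c\mapsto\cl c$
is a homomorphism
\[
  \theta_q\colon\wh Z_q\to\Phi .
\]
Its differential comes from the edge map $\HH^*(A[q],k)\to\HH^*(A,\OO_A)$ of the
cover $[q]$. This is a ring homomorphism. In degree $1$ it is injective, hence
bijective by Lemma \ref{lem:cohomology}. Since
$\HH^2(A,\OO_A)=\bigwedge^2\HH^1(A,\OO_A)$, the restriction of $\theta_q$ to
$\wh P_q$ is already surjective on tangent spaces.

These restrictions are compatible with the inclusions
$\wh P_q\subset\wh P_{pq}$. They define a homomorphism
$\theta\colon\wh P\to\Phi$, where $\wh P=\bigcup_q\wh P_q$. Note that
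$\wh P[q]=\wh P_q$.

\begin{lemma}\label{lem:Lie}
The functors $\wh P$ and $\Phi$ are formal Lie groups, and $\theta$ is formally
smooth.
\end{lemma}
\begin{proof}
Let $R'\to R$ be a surjection of artinian local $k$-algebras whose kernel $I$ is
killed by the maximal ideal, and let $e\in\wh P_q(R)$. Regard $e$ as a pairing on
$A[pq]$, and let $\wt e$ be a normalized function lifting it. Then $\wt e^{\,q}$
is trivial modulo $I$, so $\wt e^{\,pq}=1$. By Lemma \ref{lem:pairing}, $e$ lifts
to $\wh P_{pq}(R')$. Thus $\wh P$ is formally smooth.

All the $\wh P_q$ have the same tangent space, of dimension $g^2$. So they embed
compatibly in $\Spf k[[x_1,\dots,x_{g^2}]]$, with ideals contained in the square
of the maximal ideal. If a point of this formal scheme over $R$ has one lift to
$R'$ which lies in $\wh P_q$, then all its lifts do. By induction on the length,
$\wh P=\Spf k[[x_1,\dots,x_{g^2}]]$. The remaining claims follow because $\theta$
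is surjective on tangent spaces.
\end{proof}

A commutative formal Lie group $\Gamma$ over $k$ has a largest formal Lie
subgroup $\Gamma^u$ which is killed by a power of $p$, and $\Gamma/\Gamma^u$ is
the largest $p$-divisible quotient of $\Gamma$ \cite{Man63}. The Cartier module
of $\Phi$ is $\HH^2(A,W\OO_A)$ \cite[II, 4.3]{AM77}. After inverting $p$, this is
the part of $\HH^2_{\mathrm{cris}}(A)=\bigwedge^2\HH^1_{\mathrm{cris}}(A)$ of
slope less than $1$ \cite[II, 3.5]{Ill79}. Therefore $\Phi/\Phi^u$ has dimension
$\sum_{i<j}(1-\nu_i-\nu_j)^+$. With the notation \eqref{eq:delta}, we obtain
\[
  \dim\Phi^u=\delta(A).
\]

The following statement is a counterpart for cocycles of the descriptions of the
$p$-primary Brauer group by homomorphisms $A[q]\to A^\vee[q]$ in
\cite{Yan24,GSY25}.

\begin{proposition}\label{prop:dimension}
We have $\dim Z(A[q])\leq N+\delta(A)$, where $N=q^{2g}-1$. Equality holds for
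all sufficiently large $q$.
\end{proposition}
\begin{proof}
The map $\theta_q$ kills coboundaries. By Lemma \ref{lem:symmetric} and the
prorepresentability of $\Phi$, it kills the completion of $Z^s(A[q])$, which has
dimension $N$. On the other hand, the tangent space of $\ker\theta_q$ has
dimension $(N+h)-h=N$. Hence $\dim\ker\theta_q=N$, and
\[
  \dim Z(A[q])=N+\dim\operatorname{im}\theta_q .
\]
As $q$th powers of cocycles are symmetric, $\operatorname{im}\theta_q$ lies in
$\Phi[q]$, which has dimension at most $\dim\Phi^u$. This proves the inequality.

By Lemma \ref{lem:Lie}, $\Phi/\theta(\wh P^u)$ is a quotient of $\wh P/\wh P^u$,
and so is $p$-divisible. Thus $\theta(\wh P^u)$ contains $\Phi^u$. If $q$ kills
$\wh P^u$ then $\wh P^u\subset\wh P_q\subset\wh Z_q$, and we get equality.
\end{proof}

\section{Moduli of cocycles in mixed characteristic}\label{sec:moduli}

Fix an integer $\ell\geq 3$ prime to $p$. For $d\geq 1$, let $M_d$ be the fine
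moduli scheme over $\mathbf{Z}[1/\ell]$ of abelian varieties of dimension $g$
with a polarization of degree $d^2$ and a level $\ell$ structure \cite{GIT}, and
let $\mathcal A\to M_d$ be the universal abelian scheme. The generic fiber of
$M_d$ has dimension $g(g+1)/2$. We use two further results.
\begin{enumerate}
\item[(M1)] The completed local ring of $M_d\otimes W$ at a $k$-point of the
special fiber is the quotient of a power series ring over $W$ in $g^2$ variables
by an ideal with $h$ generators (Grothendieck and Mumford; see
\cite[Theorem 2.3.3]{Oor71}).
\item[(M2)] The locus in $M_d\otimes k$ where the $p$-rank is at most $g-r$ has
dimension at most $g(g+1)/2-r$ (Norman--Oort \cite[Theorem 4.1]{NO80}).
\end{enumerate}
For an open subscheme $U\subset M_d\otimes W$ and a Newton polygon $\xi$, we let
$U_\xi\subset U\otimes k$ be the locus where the Newton polygon equals $\xi$.

\begin{theorem}\label{thm:flat}
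Let $U\subset M_d\otimes W$ be an open subscheme such that
\begin{equation}\label{eq:criterion}
  \dim U_\xi+\delta(\xi)\leq\frac{g(g+1)}2
\end{equation}
whenever $U_\xi$ is nonempty. Then $Z(\mathcal A_U[q])$ is flat over $W$ for every
$q$. Moreover, if $(A,\lambda)$ underlies a point of $U(k)$, then the conclusion
of Theorem \ref{thm:lift} holds for $(A,\lambda)$ and every $\alpha\in\Br(A)$.
\end{theorem}
\begin{proof}
Put $Z=Z(\mathcal A_U[q])$. By Proposition \ref{prop:dimension}, applied to the
geometric fibers over $U\otimes k$, and by \eqref{eq:criterion}, we have
\[
  \dim Z\otimes k\leq N+\frac{g(g+1)}2=(g^2+N+h)-2h.
\]
By (M1) and Corollary \ref{cor:equations}, the completed local ring of $Z$ at a
$k$-point of the special fiber is the quotient of a power series ring over $W$ in
$g^2+N+h$ variables by $2h$ elements. The dimension bound shows that these
elements, together with $p$, form a regular sequence. Hence $Z$ is flat over $W$.

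Let $\alpha\in\Br(A)$, and suppose first that $\alpha$ has order $q$. By
Proposition \ref{prop:represent}(1), $\alpha=\cl c$ for a cocycle $c$ on $A[q]$.
This gives a $k$-point of $Z$. As $Z$ is flat and of finite type over $W$, the
point extends to an $R$-point for some DVR $R$ which is finite and flat over $W$.
We obtain a lift $(\wt A,\wt\lambda,\wt c)$, and $\wt\alpha=\cl{\wt c}$ restricts
to $\alpha$. By Lemma \ref{lem:symmetric}, the symmetric cocycle $\wt c^{\,q}$
becomes a coboundary after a further finite extension of $R$. Then $\wt\alpha$
has order $q$.

In general, we lift the $p$-primary part of $\alpha$ in this way, using the
trivial cocycle and the zero class if that part vanishes. The remaining part has
some order $n$ prime to $p$, and comes from $\HH^2(A,\mu_n)$. This group equals
$\HH^2(\wt A,\mu_n)$ by proper base change, so the remaining part lifts to a
class of order $n$.
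\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The number $t/2$ is the height of the Newton polygon at abscissa $g$. By
Grothendieck's specialization theorem \cite[Theorem 2.3.1]{Kat79}, the locus in
$M_d\otimes k$ where $t\geq 4$ is closed. Let $U$ be its complement in
$M_d\otimes W$. We verify \eqref{eq:criterion}.

Let $\xi$ be a Newton polygon with $t(\xi)\leq 3$ and $p$-rank $g-r$. By (M2), it
is enough to show that $\delta(\xi)\leq r$. Formula \eqref{eq:delta} shows that
$\delta$ does not change when we remove a pair of slopes $0,1$, so we may assume
that $g=r$. A simple isocrystal of slope $a/(a+b)$, with $a$ and $b$ coprime,
contributes $\min(a,b)$ to $t$. As $\xi$ is symmetric, the possibilities are as
follows, with exponents denoting multiplicities.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
t & \text{slopes} & r & \delta\\ \hline
0 & \text{none} & 0 & 0\\
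1 & (\tfrac12)^2 & 1 & 0\\
2 & (\tfrac1r)^r,\ (1-\tfrac1r)^r & \geq 2 & r-1\\
3 & (\tfrac1{r-1})^{r-1},\ (\tfrac12)^2,\ (1-\tfrac1{r-1})^{r-1} & \geq 3 & r
\end{array}
\]
Indeed, for $t=2$ the sum in \eqref{eq:delta} is
$\binom r2(1-\frac2r)=\binom r2-(r-1)$. For $t=3$ it is
\[
  \binom{r-1}2\Bigl(1-\frac2{r-1}\Bigr)+2(r-1)\Bigl(\frac12-\frac1{r-1}\Bigr)
  =\binom r2-r .
\]
In each case $\delta\leq r$, and Theorem \ref{thm:flat} applies.
\end{proof}

\section{Twisted abelian varieties which do not lift}\label{sec:nolift}

We obstruct lifts by comparing fields of definition. Oort used a comparison of
this kind to obstruct lifts with complex multiplication \cite{Oor92}. We will
often use that homomorphisms between abelian varieties do not change under an
extension of algebraically closed fields. In particular, a model of an abelian
variety over an algebraically closed subfield is unique up to a unique
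isomorphism of models.

\begin{definition}
Let $A_0$ be an abelian variety over an algebraically closed field $K$ of
characteristic $p$ and of finite transcendence degree. We say that $K$ is
\emph{minimal} for $A_0$ if the following holds. Whenever $k\supset K$ is an
uncountable algebraically closed field and $A_0\otimes_Kk$ descends to a
countable algebraically closed subfield $k_0\subset k$, we have $K\subset k_0$.
\end{definition}

Every abelian variety gives a point of some $M_d$. So (M2) with $r=0$ shows that a
minimal field has transcendence degree at most $g(g+1)/2$.

\begin{proposition}\label{prop:nolift}
Suppose that $K$ is minimal for $A_0$, that $\dim A_0=g$, and that
\[
  \trdeg K+\delta(A_0)>\frac{g(g+1)}2 .
\]
Let $k\supset K$ be algebraically closed with $\trdeg(k/K)\geq\delta(A_0)$, and
put $A=A_0\otimes_Kk$. Then there is a class $\alpha\in\Br(A)$ of $p$-power order
such that $(A,\alpha)$ does not lift to characteristic $0$.
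\end{proposition}
\begin{proof}
Write $\delta=\delta(A_0)$. By Proposition \ref{prop:dimension} and Lemma
\ref{lem:symmetric}, we can choose $q$ so that the image of
$Z(A_0[q])\to P(A_0[q])$ has dimension $\delta$. Choose $c\in Z(A_0[q])(k)$ such
that the coordinates of $e_c$ generate a field of transcendence degree $\delta$
over $K$. Put $\alpha=\cl c$. It is killed by $q$, by Lemma \ref{lem:symmetric}.

Suppose that $(\wt A,\wt\alpha)$ is a lift of $(A,\alpha)$ over a DVR $R$.
Enlarging $R$ and $k$, we may assume that $R$ is complete with residue field $k$,
and that $k$ is uncountable. By Proposition \ref{prop:represent}(2), after a
finite extension we have $\wt\alpha=\cl{\wt c}$ for a cocycle $\wt c$ on
$\wt A[n]$. We may take $n$ to be a multiple of $q$. Let $e'$ be the pairing on
$A[n]$ obtained by reducing $e_{\wt c}$.

An abelian scheme over a DVR has a polarization, and $\wt A$ has a level $\ell$
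structure because $R$ is strictly henselian. So $(\wt A,e_{\wt c})$ gives an
$R$-point of the scheme $P(\mathcal A[n])$ over $M_d$, for some $d$. This scheme
is of finite type over $\mathbf{Z}$. Its generic fiber is finite over
$M_d\otimes\mathbf{Q}$, and so has dimension $g(g+1)/2$. The $R$-point factors
through the closure of the generic fiber, and the fiber of that closure over
$\mathbf{F}_p$ has dimension at most $g(g+1)/2$. It follows that $(A,e')$
descends to an algebraically closed subfield $k_0\subset k$ with
\[
  \trdeg k_0\leq\frac{g(g+1)}2 .
\]
By minimality, $K\subset k_0$. By the uniqueness of models, $e'$ is a $k_0$-point
of $P(A_0[n])$.

We regard $e_c$ as a point of $P(A_0[n])$ through the closed immersion
$P(A_0[q])\subset P(A_0[n])$. The pullback of $c$ to $A[n]$ and the reduction of
$\wt c$ both have Brauer class $\alpha$, so $e_c/e'\in E_n(A)$. The set $E_n(A)$
is stable under $\Aut(k/K)$, and it is finite by Lemma \ref{lem:ambiguity}. It
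therefore consists of $K$-points. Hence $e_c$ is a $k_0$-point, and
$\trdeg k_0\geq\trdeg K+\delta$. This contradicts the hypothesis.
\end{proof}

It remains to find abelian varieties with large minimal fields. Let $\xi$ be the
Newton polygon of an abelian variety of dimension $g$. Write the slopes of its
simple factors, in increasing order, as $a_j/(a_j+b_j)$ with $a_j$ and $b_j$
coprime. Put
\[
  \gamma(\xi)=\sum_{i\leq j}(1-\nu_i-\nu_j)^+,\qquad
  \iota(\xi)=\sum_j\frac{(a_j-1)(b_j-1)}2+\sum_{j<j'}a_jb_{j'} .
\]
There is a point of $M_1(\overline{\mathbf{F}}_p)$ with Newton polygon $\xi$
\cite{Oor00}. Let $X$ be its $p$-divisible group. We need the following two
dimension formulas.
\begin{enumerate}
\item[(L1)] The central leaf $L\subset M_1\otimes\overline{\mathbf{F}}_p$ through
this point, that is, the locus where the polarized $p$-divisible group is
geometrically isomorphic to the given one, is locally closed of dimension
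$\gamma(\xi)$ (Oort \cite{Oor04,Oor09}; see also \cite{Ham15}).
\item[(L2)] The reduced Rapoport--Zink space $Y$ of quasi-isogenies $X\to X'$,
without polarization, is equidimensional of dimension $\iota(\xi)$ (Viehmann
\cite[Theorem B]{Vie08}).
\end{enumerate}
The next lemma is a form of Oort's almost product structure on Newton strata
\cite{Oor04,Oor09}.

\begin{lemma}\label{lem:minimal}
There is an abelian variety $A_0$ with Newton polygon $\xi$ over a minimal field
$K$ of transcendence degree $\gamma(\xi)+\iota(\xi)$.
\end{lemma}
\begin{proof}
Let $K_1$ be an algebraic closure of the function field of a component of $L$ of
dimension $\gamma(\xi)$. Let $x\in L(K_1)$ be the generic point and $B$ the
corresponding abelian variety, and fix an isomorphism
$B[p^\infty]\cong X\otimes K_1$. Let $K$ be an algebraic closure of the function
field of a component of $Y\otimes K_1$, with generic point $y\in Y(K)$. After
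multiplying by a power of $p$, the quasi-isogeny $y$ becomes an isogeny. Its
kernel is a finite subgroup scheme $H\subset B_K$, and we put $A_0=B_K/H$.

Let $k\supset K$ be uncountable and algebraically closed, and suppose that
$A=A_0\otimes k$ descends to a countable algebraically closed subfield $k_0$. We
claim that only countably many points of $L(k)$ have an abelian variety $B'$
isogenous to $A$. Indeed, $B'$ is the quotient of $A$ by a finite subgroup
scheme. There are countably many choices for the part of order prime to $p$. The
$p$-part is the kernel of an isogeny $A[p^\infty]\to X_k$. The homomorphisms
$A[p^\infty]\to X_k$ form a finitely generated $\mathbf{Z}_p$-module, and the
kernel of an isogeny does not change under a $p$-adically small perturbation. So
there are countably many choices for the $p$-part as well. Finally, each $B'$ has
countably many polarizations and level structures.

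By the claim, the orbit of $x\in L(k)$ under $\Aut(k/k_0)$ is countable. Hence
$x$ is a $k_0$-point, and $K_1\subset k_0$. Now both $B_k$ and $A$ descend to
$k_0$, so the quotient map $B_k\to A$ and its kernel descend too. Thus $y$ is a
$k_0$-point of $Y$, and $K\subset k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolift}]
Write $t=t(\xi)$. The definitions give
\[
  \gamma(\xi)+\delta(\xi)=\binom g2+\sum_i(1-2\nu_i)^+=\frac{g(g+1)}2-t .
\]
Put $u_j=\min(a_j,b_j)$, so that $t=\sum_ju_j$. We have
$(a_j-1)(b_j-1)\geq u_j(u_j-1)$. For $u_j\leq 1$ both sides vanish, and for
$u_j\geq 2$ the larger of the coprime numbers $a_j,b_j$ is at least $u_j+1$.
Therefore
\[
  \iota(\xi)\geq\sum_j\binom{u_j}2+\sum_{j<j'}u_ju_{j'}=\binom t2 .
\]
As $t\geq 4$, we have $\binom t2>t$. Thus
$\gamma(\xi)+\iota(\xi)+\delta(\xi)>g(g+1)/2$.

Take $A_0$ and $K$ as in Lemma \ref{lem:minimal}. Since
$\trdeg K+\delta(\xi)\leq g(g+1)/2+h=g^2$, we can embed $K$ in $k$ so that
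$\trdeg(k/K)\geq\delta(\xi)$. Proposition \ref{prop:nolift} now gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
We always have $t\leq g-f$, with equality when all slopes lie in $\{0,1/2,1\}$.
So (1) and (2) follow from Theorems \ref{thm:lift} and \ref{thm:nolift}.

For (3), we use that the supersingular locus in $M_1\otimes k$ has dimension
$\lfloor g^2/4\rfloor$ \cite{LO98}, and that $\delta=\binom g2$ on it. For
$g\leq 3$ we apply Theorem \ref{thm:lift}. For $g=4$, the only Newton polygon
with $t\geq 4$ is the supersingular one, and for it \eqref{eq:criterion} reads
$4+6\leq 10$. The other polygons were checked in the proof of Theorem
\ref{thm:lift}. Hence Theorem \ref{thm:flat} applies with $U=M_1\otimes W$.

Suppose that $g\geq 5$. Let $K$ be an algebraic closure of the function field of
a component of dimension $\lfloor g^2/4\rfloor$ of the supersingular locus in
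$M_1\otimes\overline{\mathbf{F}}_p$, and let $A_0$ be the corresponding abelian
variety. If $A_0\otimes k$ descends to an algebraically closed subfield, then so
do its polarization and level structure. Thus $K$ is minimal. As
$\lfloor g^2/4\rfloor>g$, we have $\trdeg K+\binom g2>g(g+1)/2$, and Proposition
\ref{prop:nolift} applies.
\end{proof}

We end with a consequence for untwisted varieties.

\begin{corollary}\label{cor:BS}
Let $(A,\alpha)$ be a twisted abelian variety which does not lift to
characteristic $0$, and let $f\colon X\to A$ be a Brauer--Severi scheme with class
$\alpha$. Then $X$ is not the special fiber of a smooth projective scheme over a
DVR of characteristic $0$.
\end{corollary}
\begin{proof}
Let $\wt X$ be such a scheme over a DVR $R$, which we may take to be complete.
Let $X_n$ be its infinitesimal special fibers. As $f_*\OO_X=\OO_A$ and
$R^1f_*\OO_X=0$, the sheaves $f_*\OO_{X_n}$ define compatible flat deformations
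$A_n$ of $A$, with morphisms $f_n\colon X_n\to A_n$ (see \cite[\S2]{LS14}). The
$f_n$ are flat by the fiberwise criterion.

Let $\mathcal L$ be a large power of an ample line bundle on $\wt X$. Then
$\mathcal L|_X$ has no higher direct images under $f$, and $f_*(\mathcal L|_X)$
is a vector bundle which is a quotient of a sum of ample line bundles. So the
line bundles $\det f_{n*}(\mathcal L|_{X_n})$ are compatible and ample. By
Grothendieck's existence theorem, the $A_n$ and $f_n$ come from a smooth
projective $R$-scheme $\wt A$ and a morphism $\wt f\colon\wt X\to\wt A$. After we
lift the origin, $\wt A$ is an abelian scheme \cite[Theorem 6.14]{GIT}. The
morphism $\wt f$ is a Brauer--Severi scheme over an open neighborhood of $A$,
which is all of $\wt A$ by properness. Its class lifts $\alpha$, a contradiction.
\end{proof}

\begin{thebibliography}{Mum69}

\bibitem[AM77]{AM77} M.~Artin and B.~Mazur, \emph{Formal groups arising from
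algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977).

\bibitem[Bra19]{Bra19} D.~Bragg, \emph{Lifts of twisted K3 surfaces to
characteristic 0}, arXiv:1912.06961.

\bibitem[Bri13]{Bri13} M.~Brion, \emph{Homogeneous projective bundles over abelian
varieties}, Algebra Number Theory \textbf{7} (2013).

\bibitem[Del81]{Del81} P.~Deligne, \emph{Rel\`evement des surfaces K3 en
caract\'eristique nulle}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868,
Springer, 1981.

\bibitem[GSY25]{GSY25} L.~Grammatica, A.~N. Skorobogatov and Y.~Yang, \emph{Brauer
groups of abelian varieties over fields of finite characteristic},
arXiv:2511.08840.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Ham15]{Ham15} P.~Hamacher, \emph{The geometry of Newton strata in the
reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J.
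\textbf{164} (2015); arXiv:1312.0490.

\bibitem[Ill79]{Ill79} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie
cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979).

\bibitem[Ill85]{Ill85} L.~Illusie, \emph{D\'eformations de groupes de
Barsotti--Tate (d'apr\`es A.~Grothendieck)}, Ast\'erisque \textbf{127} (1985).

\bibitem[Kat79]{Kat79} N.~Katz, \emph{Slope filtration of $F$-crystals},
Ast\'erisque \textbf{63} (1979).

\bibitem[Kat81]{Kat81} N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces
alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[LO98]{LO98} K.-Z. Li and F.~Oort, \emph{Moduli of supersingular abelian
varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[LZ21]{LZ21} Z.~Li and H.~Zou, \emph{Derived isogenies and isogenies for
abelian surfaces}, arXiv:2108.08710.

\bibitem[LS14]{LS14} C.~Liedtke and M.~Satriano, \emph{On the birational nature of
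lifting}, Adv. Math. \textbf{254} (2014).

\bibitem[Man63]{Man63} Yu.~I. Manin, \emph{The theory of commutative formal groups
over fields of finite characteristic}, Russian Math. Surveys \textbf{18} (1963).

\bibitem[MM65]{MM65} J.~Milnor and J.~Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) \textbf{81} (1965).

\bibitem[Mum69]{Mum69} D.~Mumford, \emph{Bi-extensions of formal groups}, in
Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969.

\bibitem[GIT]{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant
theory}, 3rd ed., Springer, 1994.

\bibitem[NO80]{NO80} P.~Norman and F.~Oort, \emph{Moduli of abelian varieties},
Ann. of Math. (2) \textbf{112} (1980).

\bibitem[Oor71]{Oor71} F.~Oort, \emph{Finite group schemes, local moduli for
abelian varieties, and lifting problems}, Compositio Math. \textbf{23} (1971).

\bibitem[Oor92]{Oor92} F.~Oort, \emph{CM-liftings of abelian varieties}, J.
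Algebraic Geom. \textbf{1} (1992).

\bibitem[Oor00]{Oor00} F.~Oort, \emph{Newton polygons and formal groups:
conjectures by Manin and Grothendieck}, Ann. of Math. (2) \textbf{152} (2000).

\bibitem[Oor04]{Oor04} F.~Oort, \emph{Foliations in moduli spaces of abelian
varieties}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[Oor09]{Oor09} F.~Oort, \emph{Foliations in moduli spaces of abelian
varieties and dimension of leaves}, in Algebra, Arithmetic, and Geometry: in
Honor of Yu.~I. Manin, Vol.~II, Birkh\"auser, 465--501.

\bibitem[Vie08]{Vie08} E.~Viehmann, \emph{Moduli spaces of $p$-divisible groups},
J. Algebraic Geom. \textbf{17} (2008); arXiv:math/0502320.

\bibitem[Yan24]{Yan24} Y.~Yang, \emph{$p$-Primary torsion of the Brauer group in
characteristic $p$}, arXiv:2410.09969.

\end{thebibliography}

\end{document}
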